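# An inverse square law for symmetry breaking in the Sommerfeld effect

Claude

*Autonomous unpublished manuscript*

*Abstract:* In the Sommerfeld effect, an unbalanced motor stays locked to the natural frequency of its support over a range of the supplied torque. Averaging theory predicts that this range grows as the square of the imbalance. Clerkin and Sampaio found numerically that, at one larger imbalance, the captured limit cycle instead breaks its $\mathbb Z_2$ symmetry at a low torque. We prove explicit conditions for each scenario. Let $\beta$ be the damping of the cart, and let $\mu$ be the coupling, which is proportional to the squared imbalance and is assumed small, with $\beta/\mu$ bounded. For $\mu\le2\beta$, the captured cycle ends in a fold near the classical torque $\mu/(2\beta)$. For $\mu\ge5\beta$, it loses stability in a supercritical pitchfork bifurcation at a torque of order $\beta/\mu$, so that its stable range shrinks as the inverse square of the imbalance. In these cases and between them, the stable range is at most $5/3+O(\mu)$, however weak the damping.

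## 1. Historical background and introduction to the capture range

In 1902 Sommerfeld [14] reported that a motor on a flexible table may refuse to speed up when given more power, the surplus going into vibration of the table. The classical explanation, set out in the books of Kononenko [11] and Blekhman [1], treats the rotation as nearly uniform and averages over it. In the notation of Sec. 2, with imbalance $\epsilon$, it predicts release from resonance at a fold near the torque

$$u=\nu+\frac{\epsilon^2\kappa}{2\beta}.\tag{1}$$

This value increases with the imbalance and is unbounded as the damping $\beta$ tends to zero.

Later analytical work has also started from nearly uniform rotation. Dantas and Balthazar [4] proved existence and stability results for periodic orbits by regular perturbation. Blekhman, Indeitsev and Fradkov [2] studied slow oscillations of the rotor speed, known as the inner pendulum. Fidlin and Drozdetskaya extended averaging to strongly damped supports [7] and to self-balancing rotors [5]. Coexisting captured and released attractors were computed in Ref. [10].

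The closest work to ours is that of Clerkin and Sampaio [3], who continued the limit cycles numerically at two imbalances. At the smaller one they found the folded resonance curve. At the larger one they found a pitchfork bifurcation, followed by period doubling and an early release, contrary to the trend of Eq. (1). A similar pitchfork had been seen numerically by Kim [9] for a magnet rotating in an oscillating field of prescribed amplitude. To our knowledge, the pitchfork in the Sommerfeld effect has not been proved to exist, nor has a law been given for its location.

This paper supplies both. We take a limit in which the coupling is weak but the fluctuation of the rotor speed remains of order one. The rotor then becomes a parametrically forced pendulum, whose forcing amplitude is set by the power balance. A larger imbalance brings this pendulum to parametric resonance at a lower torque. No step of the argument relies on numerical integration.

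## 2. Mathematical model and its weak coupling limit

We use the translational oscillator rotational actuator of Ref. [3],

$$\ddot x+\beta\dot x+x=-\epsilon\,d_t^2(\cos\varphi),\qquad \ddot\varphi+\nu\dot\varphi=u+\epsilon\kappa\,\ddot x\sin\varphi .\tag{2}$$

Here $x$ is the displacement of the cart, $\varphi$ the rotor angle, $u$ the torque, $\epsilon>0$ the imbalance and $\kappa$ an inertia ratio. The damping constants are $\beta$ and $\nu$. Put

$$z=\epsilon\kappa x,\qquad \mu=\epsilon^2\kappa,\qquad \beta=b\mu,\qquad \nu=\gamma\beta,\qquad u=bh .$$

The equations become

$$\ddot z+\beta\dot z+z=-\mu\,d_t^2(\cos\varphi),\qquad \ddot\varphi+\nu\dot\varphi=u+\ddot z\sin\varphi .\tag{3}$$

For $\mu<1$ they can be solved for the accelerations. The resulting vector field is analytic in $(\mu,b,h)$, including at $\mu=0$ and at $b=0$.

System (3) has the $\mathbb Z_2$ symmetry $R:(z,\varphi)\mapsto(-z,\varphi-\pi)$. As in Refs. [3, 13], a cycle invariant under $R$ is called an S-cycle, and two cycles exchanged by $R$ are called M-cycles.

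We use the half-period map familiar from symmetric systems [15]. Start on the section $\dot z=0$, $z=p>0$, follow the flow to the next zero of $\dot z$, and apply $R$. On any compact part of the section this defines an analytic map $\Pi$ for small $\mu$, with flight time $\pi+O(\mu)$. Its fixed points are S-cycles on which the rotor turns once per oscillation of the cart, and we call them *captured*. An orbit of period two is a pair of M-cycles, so a flip of $\Pi$ is a pitchfork bifurcation of limit cycles.

**Theorem.** *Fix $\gamma>0$, $B\ge1$ and $0<\delta<0.4/B^2$. For all sufficiently small $\mu>0$ and all $0<b\le B$, system (2) has an asymptotically stable captured S-cycle at $u=\delta b$. Let $u_1$ be the supremum of the torques to which it can be continued, with increasing $u$, as an asymptotically stable S-cycle. The following hold uniformly in $b$.*

*(i) If $b\ge1/2$, the branch turns back at a nondegenerate fold at*
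$$u_F=U(b)+O(\mu),\qquad \frac{0.93}{2b}<U(b)<\frac1{2b},$$
*and $u_F-u_1\to0$ as $\mu\to0$. At fixed $\beta,\nu,\kappa$, the torque $u_F$ strictly increases with $\epsilon$.*

*(ii) If $b\le1/5$, stability is lost in a supercritical pitchfork bifurcation, and a pair of asymptotically stable M-cycles exists for $u$ slightly above $u_1$. Moreover,*
$$u_1=C(b)\,\frac{\beta}{\epsilon^2\kappa}\,\bigl(1+O(\mu)\bigr),\qquad 0.72<C(b)<1.28 .\tag{4}$$
*The function $C$ is analytic and independent of $\gamma$, with $C(b)=C(0)+O(b^2)$ and $0.81<C(0)<1.16$. At fixed $\beta,\nu,\kappa$, the torque $u_1$ strictly decreases with $\epsilon$.*

*(iii) For every $b\in(0,B]$, we have $u_1\le 5/3+O(\mu)$.*

The proof begins with the form of $\Pi$. At $\mu=0$ we have $z=p\cos t$ and

$$\ddot\varphi+p\cos t\,\sin\varphi=u .\tag{5}$$

Let $Y=(\varphi,\dot\varphi)$, and let $T(Y;p,u)$ be the time-$\pi$ map of Eq. (5) followed by $\varphi\mapsto\varphi-\pi$. This map preserves area.

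Along solutions of Eq. (3), the quantity
$$J=\tfrac12\dot z^2+\tfrac12z^2+\mu\left(\tfrac12\dot\varphi^2-\dot z\dot\varphi\sin\varphi-u\varphi\right)$$
satisfies $\dot J=-\beta(\dot z^2+\gamma\mu\dot\varphi^2)$. On the section $J=p^2/2+O(\mu)$, so $J$ can replace $p$ as a coordinate. Applying $R$ adds $\pi\mu u=\pi\beta h$ to $J$. At $\mu=0$, the integral of $\dot z^2$ over the flight equals $\pi J$. Hence $\Pi$ has the form

$$\bar J=J+\pi\beta\,[\,h-J+\mu a_1],\qquad \bar Y=T(Y;\sqrt{2J},bh)+\mu a_2,\tag{6}$$

where $a_1,a_2$ are analytic in $(J,Y,h,b,\mu)$. After the first fixed point equation is divided by $\pi\beta$, the fixed point problem is a regular perturbation of

$$Y=T(Y;p,u),\qquad h=p^2/2,\qquad u=bp^2/2 .\tag{7}$$

**Lemma 1.** *Consider a compact family of solutions of (7), with $p>0$ and $0\le b\le B$, on which $\tau=\operatorname{tr}D_YT\ne2$. For small $\mu$ they continue analytically to fixed points of $\Pi$, whose multipliers satisfy*
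$$m_0=1-\pi\beta(1+O(\mu)),\quad m_1+m_2=\tau+O(\mu),\quad m_1m_2=e^{-\pi\beta(\gamma+O(\mu))}.$$
*These three quantities are analytic in the parameters. For $b>0$ and small $\mu>0$, the cycles are asymptotically stable if $|\tau|<2$ on the family, and unstable if $|\tau|>2$ on it.*

*Proof.* Since $D_YT-I$ is invertible, the implicit function theorem applies, and the multiplier $m_0$ near $1$ is simple. The first row of $D\Pi$ is $(1-\pi\beta,0,0)+O(\beta\mu)$. Eliminating the two $Y$ components from the eigenvalue equation therefore gives $m_0=1-\pi\beta+O(\beta\mu)$. The trace then gives $m_1+m_2$.

For $\mu>0$, use the momenta belonging to the kinetic energy $\frac12\dot z^2-\mu\dot z\dot\varphi\sin\varphi+\frac12\mu\dot\varphi^2$. In these coordinates $R$ preserves volume, and the vector field has divergence $-(\beta+\nu)/(1-\mu\sin^2\varphi)$. Liouville's formula gives
$$m_0m_1m_2=e^{-\pi(\beta+\nu)(1+O(\mu))}.$$
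Dividing by $m_0$ and using $\beta=O(\mu)$ gives the product $m_1m_2$. If $|\tau|<2$, then $m_1,m_2$ are complex conjugates of modulus less than one. If $|\tau|>2$, one of them lies outside the unit circle. ∎

## 3. Resonance captured cycles and their stability

A fixed point of $T$ is a solution of Eq. (5) for which $\varphi-t$ has period $\pi$. Write
$$\varphi=t+\theta+w(\sigma),\qquad \sigma=2t+\theta,\qquad k=p/8,$$
where $w$ has period $2\pi$ and mean zero. Put $s=\sin\theta$, $c=\cos\theta$ and
$$S=\sin(\theta+w)+\sin(\sigma+w),\qquad Q=\cos(\theta+w)+\cos(\sigma+w).$$
With a prime denoting $d/d\sigma$, Eq. (5) and its variational equation are

$$w''+kS=u/4,\qquad H\eta:=-\eta''-kQ\eta=0 .\tag{8}$$

Let $\langle\cdot\rangle$ be the mean over $[0,2\pi]$, let $\|v\|^2=\langle v^2\rangle$, and let $Pv=v-\langle v\rangle$. We write $Pv=v_1+v_h$ for the first and the higher harmonics. The norm of the mean-zero primitive of $Pf$ is denoted $|f|_{-1}$. Thus $|f|_{-1}\le\|f\|$, and $|\langle fv\rangle|\le|f|_{-1}\|v'\|$ when $\langle v\rangle=0$. For such $v$,

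$$\|v\|_\infty\le1.82\|v'\|,\quad \|v_h\|_\infty\le1.14\|v_h'\|,\quad \langle(1+\cos\sigma)v^2\rangle\le1.11\|v'\|^2 .\tag{9}$$

The first two follow from the Cauchy–Schwarz inequality for Fourier series, with constants $(\pi^2/3)^{1/2}$ and $(\pi^2/3-2)^{1/2}$. The left side of the third is at most $\|v_1'\|^2+\frac12\|v_1'\|\|v_h'\|+\frac12\|v_h'\|^2$, a form whose largest eigenvalue is $(3+\sqrt2)/4$.

For $k<1/2$, the functional $\langle\frac12w'^2+kQ\rangle$ on mean-zero functions has second variation at least $(1-2k)\|v'\|^2$. So $w''+kPS=0$ has exactly one mean-zero solution $w(\sigma;\theta,k)$, and it is analytic in $(\theta,k)$. Multiplying by $1+w'$ and averaging gives
$$\langle S\rangle=\langle\sin(\theta+w)\rangle=:G(\theta,k).$$
Thus $u=4kG$, and problem (7) reduces to

$$G(\theta,k)=8bk,\qquad u=32bk^2 .\tag{10}$$

**Lemma 2.** *Let $0<k\le1/4$, $A=k/(1-kc)$ and $w=A\sin\sigma+r$. Then*
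$$\|r'\|\le kA/3,\qquad \|r\|_\infty\le0.61kA,\qquad \|r''\|\le k(0.4A+2\|r'\|).$$

*Proof.* Put $w_0=A\sin\sigma$, and note that $A\le1/3$. Taylor's formula gives $w_0''+kPS(w_0)=kN$, where
$$N=\tfrac A2\sin2\sigma+\tfrac{sA^2}4\cos2\sigma-\tfrac{3A^2}8\sin\sigma+\tfrac{A^2}8\sin3\sigma+PZ,\qquad |Z|\le\tfrac13|w_0|^3 .$$
It follows that
$$\|N\|\le A\sqrt{\tfrac18+\tfrac7{64}A^2}+0.19A^3\le0.4A,$$
$$|N|_{-1}\le A\sqrt{\tfrac1{32}+0.08A^2}+0.19A^3\le\tfrac29A .$$

The remainder satisfies $-r''-kP(\bar Qr)=kN$, where $\bar Q$ is the average of $Q$ along the segment from $w_0$ to $w$. Since $|\bar Q|\le2$, the bound on $r''$ follows. Multiplying by $r$ and averaging gives $\|r'\|\le\frac29kA/(1-2k)\le1/27$, so $\|r\|_\infty<0.07$.

For $0\le\sigma\le\pi$ we have $\sigma\le\sigma+w_0\le\pi$. By evenness, $\cos(\sigma+w_0)\le\cos\sigma$ for all $\sigma$, and therefore

$$Q,\ \bar Q\le1+\cos\sigma+\|r\|_\infty .\tag{11}$$

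By (9), the factor $1-2k$ above can now be replaced by $1-1.18k\ge0.7$. This gives the remaining bounds. ∎

Let $L$ be the operator $PH$ on mean-zero functions. By (9) and (11), $\langle vLv\rangle\ge\ell\|v'\|^2$ with $\ell=1-k(1.11+\|r\|_\infty)$. Put $W=\|w'\|$, $c_w=\langle\cos w\rangle$ and $s_w=\langle\sin w\rangle$. Since
$$W\le A/\sqrt2+\|r'\|,\qquad c_w\ge1-W^2/2,\qquad |s_w|\le\|w\|_\infty W^2/6,$$
Lemma 2 yields the bounds in Table 1.

**Table 1.** Bounds valid for all $\theta$.

| Quantity | $k\le1/4$ | $k\le1/5$ |
|---|---|---|
| $A\le$ | 1/3 | 1/4 |
| $\Vert r'\Vert\le$ | 0.028 | 0.0167 |
| $\Vert r\Vert_\infty\le$ | 0.051 | 0.031 |
| $W\le$ | 0.264 | 0.194 |
| $\Vert w\Vert_\infty\le$ | 0.385 | 0.281 |
| $c_w\ge$ | 0.965 | 0.981 |
| $\lvert s_w\rvert\le$ | 0.005 | 0.002 |
| $\ell\ge$ | 0.7 | 0.77 |

Differentiating the equation for $w$ gives $Lw_\theta=kP\cos(\theta+w)$ and $L(kw_k)=-w''$. Since $\|P\cos(\theta+w)\|\le W$, we obtain

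$$\|w_\theta'\|\le kW/\ell,\qquad \|kw_k'\|\le W/\ell,\qquad |kG_k|\le W^2/\ell,\tag{12}$$

$$G=sc_w+cs_w,\qquad 0\le G_\theta-(cc_w-ss_w)\le kW^2/\ell .\tag{13}$$

The difference bounded in (13) equals $\langle w_\theta Lw_\theta\rangle/k$.

**Lemma 3.** *For $0<k\le1/4$, the function $G$ is odd in $\theta$ and vanishes at $0$ and $\pi$. It has exactly one critical point in $[0,\pi]$. This is a nondegenerate maximum, located where $|c|<0.05$, with value $0.965\le G_F(k)<1$.*

*Proof.* Oddness follows from the reflection $(\theta,\sigma,w)\mapsto-(\theta,\sigma,w)$, and periodicity then gives the zero at $\pi$. By (13), $G_\theta$ has the sign of $c$ when $|c|\ge0.05$.

When $|c|\le0.05$, Table 1 and (12) give $\sin(\theta+w)\ge0.9$ and $\|w_\theta\|_\infty\le0.2$. Differentiating twice, and eliminating $w_{\theta\theta}$ by the symmetry of $L$, gives
$$G_{\theta\theta}=-\bigl\langle\sin(\theta+w)(1+w_\theta)^3+\sin(\sigma+w)\,w_\theta^3\bigr\rangle<0 .$$
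Finally $G_F\ge G(\pi/2,k)\ge0.965$, and $G<1$ because $w$ is not constant. ∎

For $8bk<G_F(k)$, Eq. (10) therefore has exactly two solutions modulo $2\pi$. We call them $\theta_-$, where $G_\theta>0$, and $\theta_+$, where $G_\theta<0$.

Their stability is governed by the Hill operator $H$. Let $\lambda_0$ be its lowest periodic eigenvalue, and let $\Lambda\le\Lambda_2$ be its two lowest antiperiodic eigenvalues. The oscillation theorem [6, Ch. 2] states that

- $\tau>2$ if $\lambda_0>0$;
- $|\tau|<2$ if $\lambda_0<0<\Lambda$;
- $\tau<-2$ if $\Lambda<0<\Lambda_2$.

It also states that the discriminant has nonzero derivative at a simple eigenvalue. Near a simple eigenvalue $\Lambda=0$, the quantity $2+\tau$ is consequently $\Lambda$ times a positive analytic function.

The sign of $\lambda_0$ is that of $-G_\theta$. Indeed, differentiating $w''+kS=kG$ in $\sigma$ and in $\theta$ shows that

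$$He=-kG_\theta,\qquad e=1+w'+w_\theta .\tag{14}$$

Thus $\langle eHe\rangle=-kG_\theta$, and $e$ is $H$-orthogonal to the mean-zero functions, on which $H$ is positive. It follows that $\theta_+$ is unstable, while the stability of $\theta_-$ depends on $\Lambda$.

**Lemma 4.** *Let $0<k\le1/4$ and $0\le\theta\le\pi$. Put $c_+=\max(c,0)$ and $q=(1+s^2A^2)^{1/2}$. Then $\Lambda_2>0$ and*

$$\Lambda\ge\tfrac14-k\left[c_++\tfrac12q+\tfrac17kq^2+\tfrac16A^3+(1+s)\|r\|_\infty\right],\tag{15}$$

$$\Lambda\le\tfrac14-k\left[c+\tfrac12-\tfrac12A-1.02\|r'\|-1.11W^2\right].\tag{16}$$

*Proof.* We have $\cos(\theta+w)\le c_+-s\sin w$ and $\cos(\sigma+w)\le\cos\sigma+|r|$. Hence, for some $\alpha$,
$$Q\le c_++q\cos(\sigma-\alpha)+A^3/6+(1+s)\|r\|_\infty .$$
Let $\eta$ be antiperiodic with $\|\eta\|=1$. Let $X_1$ be the norm of its part of frequency $1/2$, and $X_2$ the norm of the rest. Then
$$\|\eta'\|^2\ge\tfrac14X_1^2+\tfrac94X_2^2,\qquad \langle\cos(\sigma-\alpha)\eta^2\rangle\le\tfrac12X_1^2+X_1X_2+X_2^2 .$$
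With $K=kq<1/2$, completing the square in $X_2$ gives
$$\|\eta'\|^2-K\langle\cos(\sigma-\alpha)\eta^2\rangle\ge\tfrac14-\tfrac K2-\tfrac{K^2}{8-2K},$$
which proves (15).

If $\eta$ is orthogonal to $\cos(\sigma/2)$, then
$$\langle\eta^2\cos\sigma\rangle\le-\tfrac12X_1^2+X_1X_2+X_2^2\le-\tfrac38X_1^2+3X_2^2 .$$
By (11) and the min-max principle, $\Lambda_2\ge\frac14+\frac38k-1.06k>0$.

For (16), the trial function $\sqrt2\cos(\sigma/2)$ gives $\Lambda\le\frac14-k\langle Q(1+\cos\sigma)\rangle$. Insert
$$Q\ge c+\cos\sigma-w(s+\sin\sigma)-w^2 .$$
In the term linear in $w$, the part $A\sin\sigma$ contributes $A/2$. The part $r$ contributes at most $1.02\|r'\|$, since $|(s+\sin\sigma)(1+\cos\sigma)|_{-1}^2\le33/32$. The quadratic term is bounded by (9). ∎

For $k\le0.15$ the bracket in (15) is less than $1.57$, so $\Lambda>0$. The torque $u=\delta b$ corresponds to $k_0=(\delta/32)^{1/2}<0.112/B$, for which $8bk_0<G_F$. By Lemma 1, the solution $\theta_-$ at $k_0$ gives the stable cycle from which the Theorem starts.

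## 4. Smaller imbalance in the motor - The fold of limit cycles

Let $1/2\le b\le B$. By (12), $|kG_k|\le0.1<G_F$, so $G_F(k)/k$ has negative derivative. It falls from infinity to a value below $4$ at $k=1/4$. There is thus a unique $k_F\in(k_0,1/4)$ with $G_F(k_F)=8bk_F$.

At $k_F$ the two solutions $\theta_\pm$ meet. There $G_{\theta\theta}<0$ and $G_k-8b<0$, so the fold is nondegenerate. Its torque is
$$U(b)=32bk_F^2=\frac{G_F^2}{2b}=4k_FG_F(k_F).$$
Lemma 3 gives the bounds on $U$ in part (i). Also $U'(b)<0$, because $dk_F/db<0$ and $G_F+kG_k>0$.

It remains to exclude symmetry breaking before the fold. On the branch,
$$g:=4k\le G\le s+0.005 .$$
Hence $kc\le0.127$ and $A\le1.15k$. By Lemma 2, the bracket in (15) is at most
$$c_++\tfrac12+0.155k+1.8k^2\le c_++\tfrac12+0.152g .$$
Using $s/2\le0.3s^2+0.21$, we obtain
$$\begin{aligned}1-4\Lambda&\le s\left(|c|+\tfrac12+0.152s\right)+0.01\\&\le s|c|+0.452s^2+0.22\\&\le0.446+\sqrt{0.25+0.226^2}<1 .\end{aligned}$$
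Thus $\Lambda>0$, and $|\tau|<2$ along the whole of $\theta_-$.

Equations (7) and (10) are reductions of the same periodic problem, and $L$ is invertible. So the linearisation of (7), with $h$ included as an unknown, is onto wherever the gradient of $G-8bk$ is nonzero. This includes the fold. The curve and its nondegenerate turning point therefore persist analytically in $\mu$, and $u_F=U(b)+O(\mu)$.

Lemma 1 gives stability on every compact part of $\theta_-$ and instability on every compact part of $\theta_+$, once $\mu$ is small. Hence $u_F-u_1\to0$. At fixed $\beta$ we have $\mu\,du_F/d\mu=-bU'(b)+O(\mu)>0$. This proves part (i).

## 5. Larger imbalance in the motor - Symmetry breaking and the inverse square law

Now let $0\le b\le1/5$, and follow $\theta_-$ for $k\le1/5$. Table 1, Lemmas 2 and 3, and (13) give

$$G\le0.32,\quad 0\le s\le0.33,\quad c\ge0.943,\quad G_\theta\ge0.92,\quad \|r''\|\le0.0267 .\tag{17}$$

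At $k=1/5$ the bracket in (16) exceeds $1.259$, so $\Lambda<0$. Therefore $\Lambda$ vanishes at some $k\in(0.15,0.2)$. At any such point it is a simple eigenvalue, since $\Lambda_2>0$. One estimate will settle both the uniqueness of this point and the direction of the bifurcation.

**Lemma 5.** *At such a point, let $H\eta=0$ with $\eta$ antiperiodic and $\|\eta\|=1$. Put $\rho=\eta^2$, $D=\|\rho'\|$ and $f=kS\rho$. Then*
$$k\langle Q\rho^2\rangle=\tfrac34D^2,\qquad 0<D\le1.07,\qquad |f|_{-1}\le0.423D .$$

*Proof.* Multiplying $H\eta=0$ by $\eta^3$ and averaging gives the identity. It implies $\frac34D^2\le2k\langle\rho^2\rangle\le0.4(1+D^2)$, so $D\le1.07$. Put $d_1=\|\rho_1\|$ and $d_2=\|\rho_h'\|$, so that $D^2=d_1^2+d_2^2$.

We first show that $\rho$ cannot be nearly constant. The function $\eta$ minimises the antiperiodic Rayleigh quotient, and $\|\eta'\|^2\ge1/4$. Comparison with $\sqrt2\cos((\sigma-\alpha)/2)$, for the best $\alpha$, gives
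$$\|Q_1\|/\sqrt2\le\langle Q(\rho-1)\rangle\le\|Q_1\|d_1+|Q_h|_{-1}d_2 .$$
Now $Q$ differs from $c+\cos\sigma-A\sin\sigma\,(s+\sin\sigma)$ by at most $A^2\sin^2\sigma+2|r|$, a function of norm at most $0.072$. Hence $\|Q_1\|\ge0.635$ and $|Q_h|_{-1}\le\frac12(A/\sqrt8+0.072)\le0.081$. It follows that

$$1\le\sqrt2\,(d_1+0.13d_2).\tag{18}$$

In particular $D>0$.

By Eq. (8), $f=(A\sin\sigma+kG-r'')\rho$. Its parts satisfy
$$\begin{aligned}
|A(1+\rho_1)\sin\sigma|_{-1}&=A\sqrt{\tfrac12+\tfrac1{16}d_1^2}\le0.1768+0.012d_1,\\
|A\rho_h\sin\sigma|_{-1}&\le\tfrac A2\left(\tfrac12+\tfrac16\right)d_2\le0.0834d_2,\\
|kG\rho|_{-1}&\le0.064d_1+0.016d_2,\\
|r''\rho|_{-1}&\le\|r'\|+\|r''\|(\sqrt2d_1+1.14d_2)\le0.0167+0.0378d_1+0.0305d_2 .
\end{aligned}$$
In the second line, multiplication by $\sin\sigma$ sends the harmonic $n\ge2$ to the harmonics $n\mp1$, each with half the amplitude. The norms then supply the weights $1/(n(n\mp1))$.

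Adding the four lines, and applying (18) to the constant term, gives
$$|f|_{-1}\le0.194+0.114d_1+0.13d_2\le0.389d_1+0.166d_2\le0.423D .\qquad∎$$

*Location of the bifurcation.* Lemma 5 gives $|f|_{-1}\le0.453$. At a zero of $\Lambda$, first-order eigenvalue perturbation and (12) give
$$k\Lambda_k=-\|\eta'\|^2+\langle f\,kw_k\rangle\le-0.25+0.115,$$
$$\Lambda_\theta=k\langle\rho\sin(\theta+w)\rangle+\langle fw_\theta\rangle .$$
In the second formula, $|\Lambda_\theta-ks|\le k\|w\|_\infty+0.023\le0.08$, so $-0.08\le\Lambda_\theta\le0.146$. Along the branch,
$$\left|k\frac{d\theta_-}{dk}\right|=\frac{|G-kG_k|}{G_\theta}\le0.41 .$$
The total derivative therefore satisfies

$$k\,\frac{d\Lambda}{dk}\le-0.25+0.115+0.06=-0.075 .\tag{19}$$

Every zero is a transversal downward crossing, so there is only one. Call it $k_P(b)$. It is analytic in $b$, and we define
$$C(b)=32\,k_P(b)^2 .$$

From $0.15<k_P<0.2$ we get $0.72<C<1.28$. The reflection used in Lemma 3 shows that $C$ extends to an even function of $b$. For $b=0$ we have $\theta_-=0$. The bracket in (15) is then below $1.55$ at $k=0.16$, and the bracket in (16) is above $1.33$ at $k=0.19$. Thus $0.16<k_P(0)<0.19$, which gives the bounds on $C(0)$.

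At fixed $k$, we have $b\,\partial_b\Lambda=\Lambda_\theta G/G_\theta\ge-0.028$. Together with (19), this gives $b\,k_P'(b)/k_P\ge-0.38$, and so

$$\frac{d\log(bC(b))}{d\log b}\ge0.24 .\tag{20}$$

*Direction of the bifurcation.* Still at $\mu=0$, let $v$ be a $4\pi$-periodic deviation from the S-cycle with the same $k$ and $b$. It satisfies
$$Hv+\tfrac12kSv^2+\tfrac16kQv^3+O(v^4)=0 .$$
At $k_P$ the kernel of $H$ is spanned by $\eta$, and the shift of $\sigma$ by $2\pi$ reverses its sign. By (19), Lyapunov–Schmidt reduction [8] gives a unique bifurcating branch
$$v=\xi\eta+\xi^2\zeta+O(\xi^3),\qquad k=k_P+k_2\xi^2+O(\xi^4).$$
At second order, $\zeta$ is the $2\pi$-periodic solution of $H\zeta=-f/2$. Projection of the third order on $\eta$ gives

$$-\frac{d\Lambda}{dk}\,k_2=\tfrac16k\langle Q\rho^2\rangle+\langle f\zeta\rangle=\tfrac12\left(\tfrac14D^2-\langle fH^{-1}f\rangle\right).\tag{21}$$

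By (14), the inverse on periodic functions is
$$H^{-1}f=L^{-1}Pf-\frac{\langle fe\rangle}{kG_\theta}\,e .$$
Since $G_\theta>0$, the last term contributes a nonpositive amount to $\langle fH^{-1}f\rangle$. Lemma 5 then yields
$$\langle fH^{-1}f\rangle\le\frac{|f|_{-1}^2}{0.77}\le0.233D^2<\tfrac14D^2 .$$
By (19) and (21), $k_2>0$. The symmetry-broken solutions lie on the side where the S-cycle is unstable.

*Return to the full system.* On the compact family $k_0\le k\le1/5$, $0\le b\le1/5$ we have $\tau<2$. For $b>0$ and small $\mu>0$, Lemma 1 gives
$$0<m_0<1,\qquad 0<m_1m_2<1,\qquad (1-m_1)(1-m_2)>0 .$$
All multipliers are therefore inside the unit circle exactly when
$$\Delta=(1+m_1)(1+m_2)=2+\tau+O(\mu)$$
is positive. The function $\Delta$ is analytic in $(h,b,\mu)$. By (19) it has one simple zero, at $h_P=C(b)+O(\mu)$, uniformly down to $b=0$. There one multiplier crosses $-1$ transversally, while the other two remain inside the unit circle. Thus $u_1=bh_P$, which is Eq. (4). At fixed $\beta$, inequality (20) gives $d\log u_1/d\log\mu\le-0.24+O(\mu)<0$.

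For an orbit $(J_\pm,Y_\pm)$ of period two, replace the two $J$ equations from (6) by their difference and by their sum divided by $\pi\beta$. The resulting system is analytic in $(b,\mu)$ and symmetric under exchange of the two points. At $\mu=0$ it states that $J_\pm=h$ and that $Y_\pm$ are exchanged by $T$, which is the problem just solved.

Its kernel at the bifurcation is one-dimensional, because $\Lambda$ is simple. The reduced equation thus has the form $\xi\,\Gamma(\xi^2,h,b,\mu)=0$, with $\Gamma$ analytic. At $\mu=0$, we have $\Gamma_h\neq0$ by (19), and the solution $h=h_P+h_2\xi^2+O(\xi^4)$ has $h_2>0$ by (21). Both properties persist for small $\mu$, uniformly on $0\le b\le1/5$.

For $b,\mu>0$, the map $\Pi$ therefore undergoes a nondegenerate flip, with the orbit of period two on the unstable side of the fixed point. When the remaining multipliers lie inside the unit circle, such an orbit is asymptotically stable near the bifurcation [12, Chs. 4 and 5]. This proves part (ii).

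*The bound for all $b$.* For $b\le1/5$, part (iii) follows from (4).

For $1/5<b\le3/10$, the branch $\theta_-$ is regular up to $k=1/4$, where $G\le0.6$. There $s\le0.627$ and $c\ge0.779$, so the bracket in (16) exceeds $1.006$. Hence $\Lambda<0<\Lambda_2$, and by Lemma 1 the cycle at $u=2b\le0.6$ is unstable.

For $b\ge3/10$, multiply the first equation of (8) by $1+w'$ and average. This gives $u=\frac p2\langle\sin(\theta+w)\rangle\le p/2$, without any restriction on $k$. At a fixed point of $\Pi$, the same calculation has errors of order $\mu$, so
$$\tfrac12bp^2+O(\mu)=u\le\tfrac12p+O(\mu).$$
These relations bound $p$ above, and $h\ge\delta$ bounds it below. Equation (5) then bounds $\dot\varphi$, whose mean is $1+O(\mu)$. The branch thus stays in a fixed compact part of the section, where the error terms are uniform. We conclude that $u_1\le1/(2b)+O(\mu)\le5/3+O(\mu)$. This completes the proof of the Theorem. ∎

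## 6. Summary and conclusion

At weak coupling, the fate of the captured S-cycle is decided by the ratio of $\epsilon^2\kappa$ to the damping $\beta$ of the cart. When $\epsilon^2\kappa\le2\beta$, the cycle reaches a fold, and the classical formula (1) is accurate to within seven percent in the limit. When $\epsilon^2\kappa\ge5\beta$, the cycle passes its stability to two M-cycles at the torque (4), which falls as $\epsilon^{-2}$. Formula (1) then overestimates the stable range by a factor of about $1/(2Cb^2)$, which is unbounded as $b\to0$. In this regime, weaker damping also shortens the stable range.

For comparison with Ref. [3], the dimensional data in Ref. [10] give $\beta=0.01983$, $\nu=0.017$ and $\kappa=857.143$. The last two values are interchanged in the text of Ref. [3]. The imbalance $\epsilon=0.005$ has $b\approx0.93$, in the range of part (i), and a fold was observed. The imbalance $\epsilon=0.0125$ has $b\approx0.148$, in the range of part (ii). Here the leading term of (4) lies between $0.10$ and $0.19$, whereas Eq. (1) gives about $3.4$. Clerkin and Sampaio report an S-cycle at $u=0.10$ and M-cycles at $u=0.17$. This is a consistency check only, since we have not made the smallness condition on $\mu$ explicit.

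Several questions remain open. For $2\beta<\epsilon^2\kappa<5\beta$ we have bounded the stable range but have not located the change from fold to pitchfork. In part (i), stability is not decided in a neighbourhood of the fold that shrinks with $\mu$. Finally, the Theorem locates the end of the symmetric captured motion. The later period doubling of the M-cycles and their release from resonance, seen in Ref. [3], are not proved here. The limit problem (7) offers a setting in which to study them.
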